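\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e_3}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\tH}{\widetilde H}
\newcommand{\Ar}{\mathring A}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
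\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Rough Ambient Flows and Sharp Growth Bounds for a Viscous,\\ Compressible Flow-Plate Interaction with Non-dissipative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous compressible fluid, linearized about an ambient flow $\bU$ and coupled to a clamped plate through the material derivative of the deflection. Avalos, Geredeli and Webster proved that this system generates a $C_0$-semigroup $e^{\cA t}$ if the cavity is convex, the plate has a $C^2$ boundary, and $\bU$ is of class $H^3$ with a $C^2$ trace on the plate. We prove generation for Lipschitz cavities and plates, and for every tangential $\bU\in H^1$ with bounded divergence. We then bound the essential norm of $e^{\cA t}$ from both sides. For a solenoidal flow of any size in a convex cavity, it equals $e^{-t/(2\nu+\lambda)}$, where $\nu,\lambda$ are the viscosities. Finally, if the divergence of $\bU$ and its trace on the plate are small, the semigroup is a single real mode plus an exponentially decaying remainder, and we compute the rate of this mode to first order. Arbitrarily small smooth solenoidal flows can produce exponential growth, or exponential decay on the whole energy space.
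\end{abstract}

\section{Introduction}

When a viscous gas streams along a flexible wall, two effects compete. Friction in the gas removes energy from the vibrations of the wall, while the stream can supply energy to them. Aeroelastic stability depends on the balance between the two. Compressibility adds a further feature: the pressure is transported by the stream and is not smoothed by the viscosity.

We consider a linear model of this situation, in which the gas fills a three-dimensional cavity and a flat part of the wall is an elastic plate. Chueshov \cite{Chu} analyzed the linearization about a gas at rest. Avalos, Geredeli and Webster introduced a nonzero ambient flow $\bU$, first in the interior equations \cite{AGW1} and then also at the interface \cite{AGW2}. In the latter model the normal velocity of the fluid equals $w_t+\bU\cdot\nabla w$, where $w$ is the deflection of the plate, and the coupling does not dissipate energy. The main theorem of \cite{AGW2} provides a $C_0$-semigroup, for a convex cavity and a smooth ambient flow. In an equivalent norm, this semigroup is bounded by $e^{Kt}$, where $K=\frac12\|\dv\bU\|_{L^\infty}+\varepsilon$ and $\varepsilon$ is a large unspecified constant.

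We improve both the hypotheses and the conclusion of that theorem. Generation holds for Lipschitz geometries and $H^1$ flows with bounded divergence, with no additional condition on the trace (Theorem \ref{T1}). Apart from finitely many modes, the exponent $K$ can be replaced by an explicit one, which involves $\bU$ only through its divergence and is negative for all solenoidal flows (Theorem \ref{T2}). If $\dv\bU$ and the trace of $\bU$ on the plate are small, we identify the exact growth rate of the semigroup (Theorem \ref{T3}).

\subsection{Notation}

Function spaces are complex, and all coefficients are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm on the fluid domain $\cO$, and we use $(\cdot,\cdot)$ also for the $L^{3/2}$--$L^3$ pairing. A subscript $\Omega$ refers to the plate. The mean of $p$ over $\cO$ is $p_\cO$.

For $r\ge0$, $\tH^r(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^r(\R^2)$. For Lipschitz $\Omega$ these spaces form an interpolation scale, $\tH^2(\Omega)=H^2_0(\Omega)$, and $\tH^r(\Omega)=H^r(\Omega)$ if $r<\frac12$; see \cite[Chapter 3 and Appendix B]{Mc}.

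A bounded real quadratic form on a Hilbert space is called \emph{compact} if it tends to zero along every weakly null sequence. The \emph{essential norm} of a Hilbert space operator $L$ is its distance to the compact operators. Equivalently,
\begin{equation}\label{essdef}
\|L\|_{\ess}=\sup\Big\{\limsup_{n\to\infty}\|Ly_n\|:\ \|y_n\|\le1,\ y_n\rightharpoonup0\Big\}.
\end{equation}

\section{Flow and Interface Modeling}

Throughout, $\cO\subset\{x_3<0\}$ is a bounded Lipschitz domain in $\R^3$, with outward normal $\bn$. The plate occupies a bounded Lipschitz domain $\Omega\subset\R^2$. We identify it with $\Omega\times\{0\}$, which is assumed to be a relatively open subset of $\partial\cO$. Thus $\bn=\be=[0,0,1]$ on $\Omega$. The rigid wall is $S=\partial\cO\setminus\overline\Omega$. Convexity is assumed only where stated.

The fluid is barotropic, with viscosities $\nu>0$ and $\lambda\ge0$ and a drag coefficient $\eta>0$. Its strain and viscous stress are
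\[
\epsilon(\bu)=\tfrac12(\nabla\bu+\nabla\bu^{\mathsf T}),\qquad \sigma(\bu)=2\nu\,\epsilon(\bu)+\lambda(\dv\bu)I_3 .
\]
The ambient flow is stationary and tangent to $\partial\cO$. Linearizing the impermeability of the deflected plate, as in \cite[Section 2]{AGW2}, gives the coupling condition $\bu\cdot\bn=w_t+\bU\cdot\nabla w$ on $\Omega$. The linearized continuity equation contains the term $(\dv\bU)p$, which is dropped in \cite{AGW2} and kept in \cite{G2}. We cover both conventions with a parameter $\kappa\in\{0,1\}$.

\section{Main Flow-Structure PDE Model}

The pressure $p$, the velocity $\bu$ and the deflection $w$ satisfy, for $t>0$,
\begin{align}
&\left\{\begin{array}{ll}
p_t+\bU\cdot\nabla p+\kappa(\dv\bU)p+\dv\bu=0&\text{in }\cO,\\
\bu_t+\bU\cdot\nabla\bu-\dv\sigma(\bu)+\eta\bu+\nabla p=0&\text{in }\cO,\\
(\sigma(\bu)\bn-p\bn)\cdot\boldsymbol\tau=0\ \text{ for all tangential }\boldsymbol\tau&\text{on }\partial\cO,\\
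\bu\cdot\bn=0&\text{on }S,\\
\bu\cdot\bn=w_t+\bU\cdot\nabla w&\text{on }\Omega,
\end{array}\right.\label{fluid}\\
&\left\{\begin{array}{ll}
w_{tt}+\Delta^2w+[2\nu\partial_{x_3}u_3+\lambda\dv\bu-p]_\Omega=0&\text{in }\Omega,\\
w=0,\quad\nabla w=0&\text{on }\partial\Omega,
\end{array}\right.\label{plate}
\end{align}
with initial data $[p,\bu,w,w_t](0)=\by_0$. For $\kappa=0$ this is exactly the system of \cite{AGW2}.

\section{Previous Literature, Present Approach, and Challenges}

The well-posedness theorem for \eqref{fluid}--\eqref{plate} is \cite[Theorem 5.1]{AGW2}. It assumes that $\cO$ is convex, $\partial\Omega$ is $C^2$, $\bU\in\bH^3(\cO)$ and $\bU|_\Omega\in C^2(\overline\Omega)$.

For the simpler coupling $\bu\cdot\bn=w_t$, exponential decay on a hyperplane was proved by Avalos and Geredeli \cite{AG}, and again by Geredeli \cite{G1}. The paper \cite{G1} also finds the null space of the generator of \eqref{fluid}--\eqref{plate}. It does so when $\dv\bU$ and $\bU|_\Omega$ are small and $\bU\cdot\nabla\varphi=0$ on $\Omega$, where $\varphi$ is the deflection under a uniform load.

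In \cite{G2,G3}, Geredeli obtains a uniformly bounded and strongly stable semigroup on a hyperplane. There the cavity is a curvilinear polyhedron with convex edges and corners, and $\bU\in\bH^1(\cO)$ is such that $\|\bU\|_{L^\infty}+\|\dv\bU\|_{L^\infty}+\|\bU\|_{C^2(\overline\Omega)}$ is small. The equations are modified to make the hyperplane invariant. As noted in \cite{G2}, the modified system has the coupling $\bu\cdot\bn=w_t$ and an extra term $-\bU\cdot\nabla w_t$ in the plate equation, so it differs from ours. We know of no decay theorem for \eqref{fluid}--\eqref{plate} with $\bU|_\Omega\ne0$. For the essential spectrum of a linearized compressible Navier--Stokes operator without a plate, see \cite{FFMM}.

There are three main difficulties.
\begin{itemize}
\item \emph{The coupling term.} As in \cite{AGW2}, we subtract a lifting of boundary data from $\bu$ and change the inner product. The proof in \cite{AGW2} uses a harmonic lifting and a flux multiplier, which call for convexity and smoothness. We lift $\bU\cdot\nabla w$ as a directional derivative of an extension of $w$. One integration by parts then controls its time derivative, and no flux multiplier is needed.

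\item \emph{The endpoint regularity.} For $\bU\in\bH^1(\cO)$ and $w\in H^2_0(\Omega)$, the product $\bU\cdot\nabla w$ need not be the trace of an $H^1$ function. A fractional multiplier shows that viscosity also controls $w$ in $H^{2+s}$ for some $s>0$. Relative to this norm, the coupling term is compact.

\item \emph{The pressure.} We treat its transport with the commutator lemma of DiPerna and Lions \cite{DL}, after extension by zero as in \cite{FNP}; see \cite{Pa} for the link between renormalization and skew-adjointness. Its damping comes from a right inverse of the divergence. Such multipliers are standard for compressible fluids \cite{Li,FNP}, and were used for flow-plate systems in \cite{Chu,G1,G2}. Here we give the multiplier its optimal weight, which is not small. The matching lower bound uses Lions' effective viscous flux argument \cite{Li}.
\end{itemize}

\section{Functional Setup and the Main Results}

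Let $\mathbf V_0=\{\bphi\in\bH^1(\cO):\bphi\cdot\bn=0\text{ on }\partial\cO\}$. Our standing assumption on the ambient flow is
\begin{equation}\label{U}
\bU\in\mathbf V_0,\qquad \dv\bU\in L^\infty(\cO).
\end{equation}
The energy space is $\cH=L^2(\cO)\times\bL^2(\cO)\times H^2_0(\Omega)\times L^2(\Omega)$, with its standard norm
\[
\|[p,\bu,w,v]\|_\cH^2=\|p\|^2+\|\bu\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2 .
\]
Put $a(\bu,\bphi)=(\sigma(\bu),\epsilon(\bphi))+\eta(\bu,\bphi)$. By Korn's inequality, $a(\bu,\bu)$ is equivalent to $\|\bu\|^2_{\bH^1}$. The space of test functions is
\[
\mathbb W=\{(\bphi,\zeta)\in\bH^1(\cO)\times H^2_0(\Omega):\ \bphi\cdot\bn=0\text{ on }S,\ \ \bphi\cdot\bn=\zeta\text{ on }\Omega\}.
\]
The domain $D(\cA)$ consists of all $\by=[p,\bu,w,v]\in L^2(\cO)\times\bH^1(\cO)\times H^2_0(\Omega)\times H^2_0(\Omega)$ with the following properties.
\begin{enumerate}
\item[(D.i)] The distribution $\bU\cdot\nabla p:=\dv(p\bU)-p\dv\bU\in\mathcal D'(\cO)$ belongs to $L^2(\cO)$.
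\item[(D.ii)] $\bu\cdot\bn=0$ on $S$, and $\bu\cdot\bn=v+\bU\cdot\nabla w$ on $\Omega$.
\item[(D.iii)] There are $\dot\bu\in\bL^2(\cO)$ and $\dot v\in L^2(\Omega)$ such that, for all $(\bphi,\zeta)\in\mathbb W$,
\begin{equation}\label{weak}
(\dot\bu,\bphi)+(\dot v,\zeta)_\Omega=-a(\bu,\bphi)-(\bU\cdot\nabla\bu,\bphi)+(p,\dv\bphi)-(\Delta w,\Delta\zeta)_\Omega .
\end{equation}
\end{enumerate}
The pair $(\dot\bu,\dot v)$ is unique, since $\mathbb W$ is dense in $\bL^2(\cO)\times L^2(\Omega)$ by Lemma \ref{ext} below. We set
\[
\cA\by=[-\bU\cdot\nabla p-\kappa(\dv\bU)p-\dv\bu,\ \dot\bu,\ v,\ \dot v].
\]

\begin{remark}
For $\kappa=0$ and under the hypotheses of \cite{AGW2}, this is the generator defined there. Conditions (D.i) and (D.ii) are (A.i) and (A.v) of that paper. Since $\bU\cdot\nabla\bu\in\bL^2(\cO)$ in that case, Green's formula shows that (D.iii) is equivalent to (A.ii)--(A.iv): test first with $\bphi\in C_c^\infty(\cO)^3$, then with $\bphi\in\mathbf V_0$, and then with a lifting of $\zeta$.
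\end{remark}

\begin{theorem}\label{T1}
Under \eqref{U}, the operator $\cA$ generates a $C_0$-semigroup on $\cH$. Let $\by(t)=[p,\bu,w,w_t](t)=e^{\cA t}\by_0$.
\begin{enumerate}
\item[(i)] If $\by_0\in D(\cA)$, then $\by\in C([0,\infty);D(\cA))\cap C^1([0,\infty);\cH)$.
\item[(ii)] If $\by_0\in\cH$, then $\by\in C([0,\infty);\cH)$. Moreover, for some $s>0$ depending only on $\Omega$,
\begin{equation}\label{smoothing}
\int_0^t\Big(\|\bu\|^2_{\bH^1(\cO)}+\|w\|^2_{\tH^{2+s}(\Omega)}\Big)d\tau\le C_t\|\by_0\|_\cH^2\qquad(t>0).
\end{equation}
\end{enumerate}
\end{theorem}

To describe the growth of the semigroup, put
\[
c=(\tfrac12-\kappa)\dv\bU,\qquad K_\bU=\operatorname*{ess\,sup}_\cO c,\qquad b_0=2\nu+\lambda .
\]
Note that $0\le K_\bU\le\frac12\|\dv\bU\|_{L^\infty}$. Let $\Theta(t)$ be the solution group on $L^2(\cO)$ of the uncoupled equation $p_t+\bU\cdot\nabla p+\kappa(\dv\bU)p=0$. It is constructed in Lemma \ref{transport}.

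\begin{theorem}\label{T2}
There is a constant $b=b(\cO,\nu,\lambda)>0$, with $b=2\nu+\lambda$ if $\cO$ is convex, such that the following holds for every $\bU$ satisfying \eqref{U}.
\begin{enumerate}
\item[(i)] For all $t>0$,
\begin{equation}\label{twosided}
e^{-t/b_0}\ \le\ e^{-t/b_0}\|\Theta(t)\|\ \le\ \|e^{\cA t}\|_{\ess}\ \le\ e^{(K_\bU-1/b)t}.
\end{equation}
\item[(ii)] If $\omega>K_\bU-1/b$, the spectrum of $\cA$ in $\{\re\xi\ge\omega\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Their spectral projection $P$ satisfies $\|e^{\cA t}(I-P)\|\le Ce^{\omega t}$.
\item[(iii)] If $\cO$ is convex, the exponent in the upper bound is optimal for every $\bU$:
\[
\lim_{t\downarrow0}t^{-1}\log\|e^{\cA t}\|_{\ess}=K_\bU-\frac1{2\nu+\lambda}.
\]
If also $\dv\bU=0$, then $\|e^{\cA t}\|_{\ess}=e^{-t/(2\nu+\lambda)}$ for all $t>0$.
\end{enumerate}
\end{theorem}

For the last theorem, let $\varphi\in H^2_0(\Omega)$ solve $\Delta^2\varphi=1$, and put
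\begin{gather*}
\by_*=[1,\mathbf 0,\varphi,0],\qquad \ell(\by)=(\by,\by_*)_\cH=\int_\cO p+\int_\Omega w,\qquad \ell_*=\ell(\by_*)=|\cO|+\|\Delta\varphi\|_\Omega^2,\\
[\bU]=\|\dv\bU\|_{L^\infty(\cO)}+\|\bU\|_{\bH^{1/2}(\Omega)} .
\end{gather*}

\begin{theorem}\label{T3}
For every $R>0$ there are $\varepsilon_0,\delta,C>0$, depending only on $R,\cO,\Omega,\nu,\lambda,\eta$, with the following property. Suppose that $\bU$ satisfies \eqref{U}, $\|\bU\|_{\bH^1(\cO)}\le R$ and $[\bU]\le\varepsilon_0$. Then $\cA$ has a simple real eigenvalue $\mu=\mu(\bU)>-\delta$, whose rank-one spectral projection $\Pi$ satisfies
\begin{equation}\label{split}
\|e^{\cA t}-e^{\mu t}\Pi\|_{\mathcal L(\cH)}\le Ce^{-\delta t}\qquad(t\ge0).
\end{equation}
There is an eigenvector $\by_\bU$ with $\ell(\by_\bU)=\ell_*$ and $\|\by_\bU-\by_*\|_\cH\le C[\bU]$, and
\begin{equation}\label{mu}
\Big|\mu(\bU)+\frac1{\ell_*}\int_\Omega\bU\cdot\nabla\varphi\Big|\le C[\bU]^2 .
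\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In parts (a) and (b), assume the hypotheses of Theorem \ref{T3}.
\begin{enumerate}
\item[(a)] If $(1-\kappa)\dv\bU=0$ in $\cO$ and $\partial_{x_1}U_1+\partial_{x_2}U_2=0$ in $\mathcal D'(\Omega)$, then $\mu=0$. The hyperplane $\ker\ell$ is invariant, and $e^{\cA t}$ is exponentially stable on it.
\item[(b)] If $\kappa\dv\bU=0$ in $\cO$ and $\bU\cdot\nabla\varphi=0$ on $\Omega$, then $\mu=0$, and every solution converges exponentially to a multiple of $\by_*$.
\item[(c)] In every geometry there is a solenoidal $\bU\in\mathbf V_0\cap C^\infty(\overline\cO)^3$ such that, for all small $\tau>0$, the semigroup for $\tau\bU$ grows exponentially, while the semigroup for $-\tau\bU$ is exponentially stable on all of $\cH$.
\end{enumerate}
\end{corollary}

\begin{remark}
By (c), no smallness condition on $\bU$ alone makes the semigroup of \cite{AGW2} bounded. The cause is the net flux $\int_\Omega\bU\cdot\nabla w$ through the interface; see \eqref{ellU}. We do not locate the finitely many eigenvalues of Theorem \ref{T2}(ii) when $[\bU]$ is large. Nor do we determine the essential growth bound exactly for nonconvex $\cO$ or for $\dv\bU\ne0$.
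\end{remark}

\section{The Proof of Theorem \ref{T1}}

\subsection{The Transport Operator}

Let $Tp=\bU\cdot\nabla p+\frac12(\dv\bU)p$, on the domain $D(T)$ of all $p\in L^2(\cO)$ that satisfy (D.i). No boundary condition is imposed. By H\"older's inequality, $T$ maps $W^{1,3}(\cO)$ boundedly into $L^2(\cO)$.

\begin{lemma}\label{transport}
The operator $T$ is skew-adjoint. Hence $c-T$ generates a group $\Theta(t)$, and $\Theta(t)^*=e^{(c+T)t}$. For real $f\in L^2(\cO)$ we have $|\Theta(t)^*f|=\Theta(t)^*|f|$.
\end{lemma}

\begin{proof}
Extend $\bU$ to $\bH^1(\R^3)$. Let $\rho\in C_c^\infty(\R^3)$ be nonnegative with integral one, not necessarily even, and put $\rho_h=h^{-3}\rho(\cdot/h)$. For compactly supported $f$, the commutator lemma \cite[Lemma II.1]{DL} states that
\[
\rho_h*(\bU\cdot\nabla f)-\bU\cdot\nabla(\rho_h*f)\longrightarrow0\qquad(h\to0),
\]
in $L^1$ if $f\in L^2$, and in $L^2$ if $f\in L^\infty$.

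\textbf{Step 1.} Let $p\in D(T)$ be real, and put $g=\bU\cdot\nabla p$. We claim that
\begin{equation}\label{noflux}
\int_\cO\big(p\,\bU\cdot\nabla\psi+(g+p\dv\bU)\psi\big)=0\qquad\text{for all }\psi\in C_c^\infty(\R^3).
\end{equation}
By a partition of unity, we may assume that $\psi$ is supported in a small boundary chart. Choose $\rho$ supported in an inward cone of that chart, and let $\chi_h=\rho_h*1_\cO$. For small $h$ we have $\psi\chi_h\in C_c^\infty(\cO)$, so \eqref{noflux} holds for $\psi\chi_h$. Also $\chi_h\to1$ boundedly in $\cO$. Since $\bU\cdot\bn=0$, we have $\bU\cdot\nabla1_\cO=0$ in $\mathcal D'(\R^3)$. The commutator lemma therefore gives $\bU\cdot\nabla\chi_h\to0$ in $L^2$, and \eqref{noflux} follows.

\textbf{Step 2.} By \eqref{noflux}, the zero extensions of $p$ and $g$ satisfy $\bU\cdot\nabla p=g$ on $\R^3$. Thus $p_h=\rho_h*p$ satisfies $\bU\cdot\nabla p_h\to g$ in $L^1$. Let $\beta\in C^1(\R)$ have bounded derivative. Passing to the limit in the chain rule and the divergence theorem for $\beta(p_h)$, we obtain
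\begin{equation}\label{chain}
\bU\cdot\nabla\beta(p)=\beta'(p)g\ \text{ in }\mathcal D'(\cO),\qquad \int_\cO\beta'(p)g=-\int_\cO\beta(p)\dv\bU .
\end{equation}
Take $\beta(0)=0$ and $\beta'(x)=\max\{-n,\min\{x,n\}\}$, and let $n\to\infty$. This gives $(Tp,p)=0$ for real $p$. Hence $\re(Tp,p)=0$ on $D(T)$, that is, $T\subset-T^*$. If $T_0$ is the restriction of $T$ to $C_c^\infty(\cO)$, then $T_0^*=-T$ by the definition of $D(T)$. So $T^*\subset T_0^*=-T$, and $T$ is skew-adjoint.

\textbf{Step 3.} Let $f\in D(T)$ be real, $\varrho(t)=\Theta(t)^*f$, and $\beta_\delta(x)=(x^2+\delta^2)^{1/2}$. By \eqref{chain},
\[
\partial_t\beta_\delta(\varrho)-(c+T)\beta_\delta(\varrho)=(c+\tfrac12\dv\bU)\big(\varrho\beta_\delta'(\varrho)-\beta_\delta(\varrho)\big).
\]
The right side is bounded pointwise by $C\delta$. Duhamel's formula and the limit $\delta\to0$ give $|\varrho(t)|=\Theta(t)^*|f|$. The general case follows by density.
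\end{proof}

For $\bz\in\bH^1(\cO)$ we also write $T\bz=\bU\cdot\nabla\bz+\frac12(\dv\bU)\bz\in\bL^{3/2}(\cO)$. Approximation by smooth fields shows that $\re(T\bz,\bz)=0$.

\subsection{A Lifting of the Coupling Term}

Let $\Ar$ be the clamped bilaplacian, that is, the self-adjoint operator of the form $(\Delta w,\Delta\zeta)_\Omega$ on $H^2_0(\Omega)$. Put $X_r=D(\Ar^{r/4})$ and $|w|_r=\|\Ar^{r/4}w\|_\Omega$. The embedding $X_r\subset X_{r'}$ is compact if $r>r'$.

\begin{lemma}\label{scale}
There is $s\in(0,\frac14)$ such that $X_r=\tH^r(\Omega)$ for $0\le r\le2+s$, with equivalent norms.
\end{lemma}

\begin{proof}
For $r\le2$ this follows by interpolation. The map $\Delta^2:\tH^{2+r}(\Omega)\to(\tH^{2-r}(\Omega))'$ is bounded for $|r|\le1$, and is an isomorphism for $r=0$. Shneiberg's theorem \cite{Sh} states that an operator between complex interpolation scales which is invertible at an interior point is invertible at all nearby points. So our map is an isomorphism for $0\le r\le s$, for some $s\in(0,\frac14)$. By the spectral theorem, $w\in X_2$ belongs to $X_{2+r}$ exactly when $\zeta\mapsto(\Delta w,\Delta\zeta)_\Omega$ is bounded in the norm of $X_{2-r}=\tH^{2-r}(\Omega)$. Thus $X_{2+r}=\tH^{2+r}(\Omega)$.
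\end{proof}

We fix this value of $s$.

\begin{lemma}\label{ext}
There is a linear map $E$, bounded from $\tH^r(\Omega)$ to $H^{r+1/2}(\R^3)$ for every $r\ge0$, with the following property. If $w\in C_c^\infty(\Omega)$, then $Ew$ is smooth, equals $w$ on $\Omega$, and vanishes near $\overline S$.
\end{lemma}

\begin{proof}
Write $x=(x',x_3)$ and $d(x')=\dist(x',\partial\Omega)$. Two nearby points of the Lipschitz surface $\partial\cO$ can be joined, within it, by a curve of length comparable to their distance. A curve in $\partial\cO$ from $\Omega$ to $\overline S$ must meet $\partial\Omega$. Hence, for some $c_0>0$,
\begin{equation}\label{chord}
\dist((x',0),\overline S)\ge c_0\,d(x')\qquad(x'\in\Omega).
\end{equation}
By the uniform cone property of $\Omega$, there are finitely many real $\vartheta_k,\rho_k\in C_c^\infty(\R^2)$, and constants $c_1,h_0>0$, such that $\sum_k\vartheta_k=1$ on $\overline\Omega$, $\int\rho_k=1$, and
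\[
x'+hy\in\Omega,\quad d(x'+hy)\ge c_1h\qquad\text{for }x'\in\overline\Omega\cap\supp\vartheta_k,\ \ y\in\supp\rho_k,\ \ 0<h\le h_0 .
\]
Take a real $\chi\in C_c^\infty(-h_0,h_0)$ with $\chi(0)=1$, and take $\Lambda>1/(c_0c_1)$. Define
\[
Ew(x',x_3)=\chi(\Lambda x_3)\sum_k\int_{\R^2}\rho_k(y)\,(\vartheta_kw)(x'+\Lambda x_3y)\,dy .
\]
After Fourier transformation in $x'$, the $k$th term multiplies $\widehat{\vartheta_kw}(\xi)$ by $\chi(\Lambda x_3)\widehat\rho_k(-\Lambda x_3\xi)$. The $j$th $x_3$-derivative of this factor has norm at most $C_j(1+|\xi|)^{j-1/2}$ in $L^2(dx_3)$. So the formula maps $H^{j-1/2}(\R^2)$ to $H^j(\R^3)$ for all integers $j\ge0$. Interpolation gives the stated bounds.

Let $w\in C_c^\infty(\Omega)$. Clearly $Ew(\cdot,0)=w$, and a point of $\supp Ew$ with $x_3=0$ lies in $\Omega$. A point of $\supp Ew$ with $x_3<0$ satisfies $x'\in\Omega$ and $d(x')\ge c_1\Lambda|x_3|$. By \eqref{chord}, $\dist((x',0),\overline S)>|x_3|$, so this point is not in $\overline S$.
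\end{proof}

By density, $(\be E\zeta,\zeta)\in\mathbb W$ for every $\zeta\in H^2_0(\Omega)$. Since $U_3=0$ on $\Omega$, we can choose a real field $\bW=[W_1,W_2,0]\in\bH^1(\R^3)$ with $\bW=\bU$ on $\Omega$ and $\|\bW\|_{\bH^1}\le C\|\bU\|_{\bH^{1/2}(\Omega)}$. Define
\[
Gw=(\bW\cdot\nabla Ew)\,\be .
\]

\begin{lemma}\label{lift}
With $C$ independent of $\bU$,
\begin{align}
\|Gw\|&\le C[\bU]\,|w|_1,\label{G1}\\
\|Gw\|_{\bH^1}&\le C[\bU]\,|w|_{2+s/2},\label{G2}\\
|(Gv,\bphi)|&\le C[\bU]\,\|v\|_\Omega\|\bphi\|_{\bH^1}\qquad(v\in X_2,\ \bphi\in\bH^1(\cO)).\label{G3}
\end{align}
For $w\in X_{2+s/2}$, the trace of $Gw$ is $(\bU\cdot\nabla w)\be$ on $\Omega$ and zero on $S$.
\end{lemma}

\begin{proof}
By density we may take $w,v\in C_c^\infty(\Omega)$, and then the statement about traces is clear. In $\R^3$ we have $H^1\subset L^6$, $H^{1/2}\subset L^3$ and $H^{3/2+s/2}\subset L^\infty\cap W^{1,3}$. Together with Lemma \ref{ext}, these embeddings give \eqref{G1} and \eqref{G2}. Since $Ev=0$ on $S$ and $\bW\cdot\bn=0$ on $\Omega$,
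\[
(Gv,\bphi)=-(Ev,\ \bW\cdot\nabla\phi_3+\phi_3\dv\bW).
\]
Now \eqref{G3} follows from $\|Ev\|_{L^3}\le C\|v\|_\Omega$.
\end{proof}

\subsection{Change of Variable and Multiplier Identities}

For $\by=[p,\bu,w,v]$, put
\[
J\by=[p,\bz,w,v],\qquad \bz=\bu-Gw .
\]
By \eqref{G1}, $J$ is an isomorphism of $\cH$, the operator $J-I$ is compact, and $\|J^{\pm1}-I\|\le C[\bU]$. Let $\cV$ be the Hilbert space of all $\bY=[p,\bz,w,v]\in\cH$ such that $\bz\in\bH^1(\cO)$, $w\in X_{2+s}$, $\bz\cdot\bn=0$ on $S$ and $\bz\cdot\bn=v$ on $\Omega$. Its norm is
\[
\|\bY\|_\cV^2=\|p\|^2+a(\bz,\bz)+|w|_{2+s}^2 .
\]
Since $2s<\frac12$, the trace theorem gives $|v|_{2s}\le C\|\bz\|_{\bH^1}$. Moreover,
\begin{equation}\label{compact}
\bY\mapsto(\bz,w,v)\quad\text{is compact from }\cV\text{ to }\bL^3(\cO)\times X_{2+s/2}\times X_{2s}.
\end{equation}

Fix an orthonormal basis $\{\mathbf b_j\}$ of $\cH$, and put $\|\bY\|_-^2=\sum_j2^{-j}|(\bY,\mathbf b_j)_\cH|^2$. This is a compact form on $\cH$. For every compact form $k$ on $\cV$ and every $\delta>0$,
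\begin{equation}\label{ehrling}
|k(\bY)|\le\delta\|\bY\|_\cV^2+C_\delta\|\bY\|_-^2 .
\end{equation}
Indeed, otherwise there are $\bY_n$ with $\|\bY_n\|_\cV=1$ and $|k(\bY_n)|>\delta+n\|\bY_n\|_-^2$. Then $\|\bY_n\|_-\to0$, so $\bY_n\rightharpoonup0$ in $\cV$ and $k(\bY_n)\to0$, a contradiction.

We shall work with the following \emph{reduced system}. Its unknowns are $\bY=[p,\bz,w,v]\in\cV$, with $p\in D(T)$ and $v\in X_2$, and $\dot\bY=[\dot p,\dot\bz,\dot w,\dot v]\in\cH$. Its data are $g_1\in L^2(\cO)$, $F\in(\bH^1(\cO))'$ and $g_2\in X_2$. The equations are
\begin{align}
\dot p&=-Tp-\dv\bz+g_1,\qquad\qquad \dot w=v+g_2,\label{red1}\\
(\dot\bz,\bphi)+(\dot v,\zeta)_\Omega&=-a(\bz,\bphi)-(T\bz,\bphi)+(p,\dv\bphi)-(\Delta w,\Delta\zeta)_\Omega+\langle F,\bphi\rangle,\label{red2}
\end{align}
the latter for all $(\bphi,\zeta)\in\mathbb W$.

\begin{lemma}\label{reduce}
If $\by\in D(\cA)$, then $\bY=J\by$ and $\dot\bY=J\cA\by$ solve the reduced system with $g_2=0$ and
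\begin{gather*}
g_1=cp-\dv Gw,\\
\langle F,\bphi\rangle=\tfrac12(\bz\dv\bU,\bphi)-a(Gw,\bphi)-(\bU\cdot\nabla Gw,\bphi)-(Gv,\bphi).
\end{gather*}
The maps $\bY\mapsto g_1-cp\in L^2(\cO)$ and $\bY\mapsto F\in(\bH^1(\cO))'$ are defined and compact on $\cV$. With $C$ independent of $\bU$,
\begin{equation}\label{data}
\|g_1\|+\|F\|_{(\bH^1)'}\le C(1+\|\bU\|_{\bH^1})[\bU]\,\|\bY\|_\cV .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{weak} with $(\be E\zeta,\zeta)$, and use $\|E\zeta\|_{H^1}\le C|\zeta|_{1/2}\le C|\zeta|_{2-s}$. This shows that $w\in X_{2+s}$, with
\begin{equation}\label{wreg}
|w|_{2+s}\le C_\bU\big(\|p\|+\|\bu\|_{\bH^1}+\|\dot\bu\|+\|\dot v\|_\Omega\big).
\end{equation}
Only \eqref{weak} was used here. By Lemma \ref{lift} and (D.ii), $\bY\in\cV$. Substituting $\bu=\bz+Gw$ and $\dot\bu=\dot\bz+Gv$ gives the equations. The remaining claims follow from \eqref{G2}, \eqref{G3} and \eqref{compact}, where \eqref{G3} defines $(Gv,\bphi)$ for all $v\in L^2(\Omega)$.
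\end{proof}

For a quadratic form $q$ on $\cH$, write $\dot q=\frac d{d\tau}q(\bY+\tau\dot\bY)|_{\tau=0}$. For $r\in\{0,s\}$, put $M_r=\Ar^{r/2}$ and $N_r=\be EM_r$, and define
\[
e(\bY)=\tfrac12\|\bY\|_\cH^2,\qquad q_r(\bY)=\re\big[(v,M_rw)_\Omega+(\bz,N_rw)\big].
\]
Because $2s<\frac12$,
\begin{equation}\label{N}
\|N_rw\|_{\bH^1}\le C|w|_1,\qquad \|M_rv\|_\Omega+\|N_rv\|\le C|v|_{2s}.
\end{equation}
In particular, $q_r$ is a compact form on $\cH$.

\begin{lemma}\label{ident}
Every solution of the reduced system satisfies
\begin{align}
\dot e&=-a(\bz,\bz)+\re\big[(g_1,p)+\langle F,\bz\rangle+(\Delta g_2,\Delta w)_\Omega\big],\label{I1}\\
\dot q_r&=-|w|_{2+r}^2+\re\big[(p,\dv N_rw)+(v,M_r(v+g_2))_\Omega+(\bz,N_r(v+g_2))\notag\\
&\hspace{3.4cm}-a(\bz,N_rw)-(T\bz,N_rw)+\langle F,N_rw\rangle\big].\label{I2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{I1}, test \eqref{red2} with $(\bz,v)\in\mathbb W$, and use \eqref{red1} and $\re(Tp,p)=\re(T\bz,\bz)=0$. For \eqref{I2}, test with $(\be E\zeta,\zeta)$ and let $\zeta\in X_2$ tend to $M_rw$ in $X_{2-s}$. Since $w\in X_{2+s}$, the term $(\Delta w,\Delta\zeta)_\Omega$ tends to $|w|_{2+r}^2$.
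\end{proof}

\subsection{Inner Product and Dissipativity}

Fix $\theta>0$ so small that $q=e+\theta q_s$ is equivalent to $\|\cdot\|_\cH^2$. Then $q(J\by)$ is the square of an equivalent Hilbert norm on $\cH$.

Let $\by\in D(\cA)$ and $\bY=J\by$. By Lemma \ref{reduce}, \eqref{compact} and \eqref{N}, the identities of Lemma \ref{ident} take the form
\begin{equation}\label{modcompact}
\dot e=-a(\bz,\bz)+(cp,p)+k_1(\bY),\qquad \dot q_s=-|w|_{2+s}^2+k_2(\bY),
\end{equation}
where $k_1$ and $k_2$ are compact forms on $\cV$. By \eqref{ehrling}, there are $c_2,\omega_1>0$ such that
\begin{equation}\label{garding}
\dot q\le-c_2\|\bY\|_\cV^2+2\omega_1q(\bY).
\end{equation}
Thus $\cA-\omega_1$ is dissipative in the new inner product.

\subsection{Maximality}

Fix $\xi>\max\{\omega_1,\|\dv\bU\|_{L^\infty}\}$ and $\mathbf f=[f_1,\mathbf f_2,f_3,f_4]\in\cH$. We must solve $(\xi-\cA)\by=\mathbf f$. By Lemma \ref{transport}, the operator $R_\xi=(\xi+T-c)^{-1}$ is bounded on $L^2(\cO)$, and $\re(R_\xi g,g)\ge0$.

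We first freeze the coupling term. Given $w^\circ\in X_{2+s/2}$, we look for $(\bz,v)\in\mathbb W$ such that
\[
\bu=\bz+Gw^\circ,\qquad p=R_\xi(f_1-\dv\bu),\qquad w=\xi^{-1}(v+f_3)
\]
satisfy \eqref{weak} with $\dot\bu=\xi\bu-\mathbf f_2$ and $\dot v=\xi v-f_4$. This is a variational problem on $\mathbb W$, whose sesquilinear form is
\[
\xi(\bz,\bphi)+a(\bz,\bphi)+(\bU\cdot\nabla\bz,\bphi)+(R_\xi\dv\bz,\dv\bphi)+\xi(v,\zeta)_\Omega+\xi^{-1}(\Delta v,\Delta\zeta)_\Omega .
\]
The form is bounded. It is coercive because $\re(\bU\cdot\nabla\bz,\bz)\ge-\frac\xi2\|\bz\|^2$. The Lax--Milgram theorem gives a unique solution, and \eqref{G2} and \eqref{wreg} yield
\[
|w|_{2+s}\le C\big(|w^\circ|_{2+s/2}+\|\mathbf f\|_\cH\big).
\]
Hence $w=\mathcal Kw^\circ+w_{\mathbf f}$, where $\mathcal K$ is a compact linear operator on $X_{2+s/2}$ and $w_{\mathbf f}$ depends linearly on $\mathbf f$.

If $w=w^\circ$, then (D.ii) holds by Lemma \ref{lift}. In that case $\by=[p,\bu,w,v]$ lies in $D(\cA)$ and solves $(\xi-\cA)\by=\mathbf f$. For $\mathbf f=0$, dissipativity forces $\by=0$, so $I-\mathcal K$ is injective. By the Fredholm alternative it is also surjective, and the range condition follows.

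A maximal dissipative operator on a Hilbert space is densely defined, so the Lumer--Phillips theorem applies \cite[Section 1.4]{Pazy}. Integrating \eqref{garding} along solutions and using \eqref{G2} gives \eqref{smoothing} for $\by_0\in D(\cA)$. It extends to all $\by_0\in\cH$ by density. \qed

\section{The Proof of Theorem \ref{T2}}

\subsection{A Pressure Multiplier}

\begin{lemma}\label{bog}
There is a bounded operator $B:L^2(\cO)\to\mathbf V_0$ with $\dv Bp=p-p_\cO$, whose $L^2$-adjoint $B^*$ is bounded from $\bL^3(\cO)$ to $W^{1,3}(\cO)$. It satisfies
\begin{equation}\label{b}
(\sigma(Bp),\epsilon(Bp))\le b\|p\|^2
\end{equation}
for some $b=b(\cO,\nu,\lambda)$. If $\cO$ is convex, one can take $b=2\nu+\lambda$.
\end{lemma}

\begin{proof}
In general, apply Bogovski\u\i's operator to $p-p_\cO$. On a bounded Lipschitz domain this operator is bounded from $L^2$ to $\bH^1_0$, and from $(W^{1,3})'$ to $\bL^{3/2}$ \cite[Theorem 2.5]{GHH}. The second bound is dual to the one claimed for $B^*$.

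If $\cO$ is convex, let instead $Bp=\nabla\psi$, where $\Delta\psi=p-p_\cO$ and $\partial_\bn\psi=0$. On a convex domain, $\psi\in H^2(\cO)$ and $\|\nabla^2\psi\|\le\|\Delta\psi\|$; see \cite[Theorem 3.2.1.3]{Gr}, and \cite[Theorem 2.17]{ABDG} with its proof. This gives \eqref{b} with $b=2\nu+\lambda$. Moreover, $B^*\bu=-\pi$, where $\pi$ has mean zero and $\nabla\pi$ is the gradient part in the Helmholtz decomposition of $\bu$. That decomposition is bounded in $\bL^3$ on every bounded Lipschitz domain \cite{FMM}.
\end{proof}

Define $q_B(\bY)=-\re(\bz,Bp)$, which is a compact form on $\cH$. Test \eqref{red2} with $(Bp,0)$ and use \eqref{red1}. Since $B^*\bz\in W^{1,3}(\cO)\subset D(T)$, every solution of the reduced system satisfies
\begin{equation}\label{I3}
\dot q_B=-\|p-p_\cO\|^2+\re\big[a(\bz,Bp)+(T\bz,Bp)-\langle F,Bp\rangle-(TB^*\bz,p)+(B^*\bz,\dv\bz-g_1)\big].
\end{equation}

\subsection{The Upper Bound}

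Let $\by\in D(\cA)$ and $\bY=J\by$. In \eqref{I3}, every bracketed term except $a(\bz,Bp)$ is compact on $\cV$. Indeed, if $\bY_n\rightharpoonup0$ in $\cV$, then $Bp_n\to0$ and $\bz_n\to0$ in $\bL^3$, $F_n\to0$ in $(\bH^1)'$, and $B^*\bz_n\to0$ in $W^{1,3}$. The forms $|p_\cO|^2$ and $\|Bp\|^2$ are compact as well.

Now take
\[
q=e+q_s+\frac2b\,q_B .
\]
This form need not be positive, but $q-e$ is compact on $\cH$. In what follows, $k$ denotes compact forms on $\cV$, which may change from line to line. By \eqref{modcompact} and \eqref{I3},
\[
\dot q\le-a(\bz,\bz)-|w|_{2+s}^2+\Big(K_\bU-\frac2b\Big)\|p\|^2+\frac2b\re a(\bz,Bp)+k(\bY).
\]
For $0<\delta<1$, Young's inequality and \eqref{b} give
\[
\frac2b\re a(\bz,Bp)\le(1-\delta)a(\bz,\bz)+\frac{\|p\|^2}{(1-\delta)b}+k(\bY).
\]
Fix any $\omega>K_\bU-1/b$, and choose $\delta$ so that $K_\bU-\frac2b+\frac1{(1-\delta)b}<\omega$. By \eqref{compact}, the form $2q(\bY)-\|p\|^2$ is compact on $\cV$. Hence, for some $c_3>0$,
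\[
\dot q-2\omega q\le-c_3\|\bY\|_\cV^2+k(\bY)\le C\|\bY\|_-^2,
\]
where the last step is \eqref{ehrling}. Integration gives, for $\bY(t)=Je^{\cA t}\by_0$,
\begin{equation}\label{LY}
q(\bY(t))\le e^{2\omega t}q(\bY(0))+C\int_0^te^{2\omega(t-\tau)}\|\bY(\tau)\|_-^2\,d\tau .
\end{equation}
By density, this holds for all $\by_0\in\cH$.

Apply \eqref{LY} to data $\by_n\rightharpoonup0$ with $\|\by_n\|_\cH\le1$. The solutions are uniformly bounded on $[0,t]$ and tend weakly to zero at each time. So the integral tends to zero by dominated convergence. Since $q(J\by)-\frac12\|\by\|_\cH^2$ is compact on $\cH$, we obtain $\limsup_n\|e^{\cA t}\by_n\|_\cH\le e^{\omega t}$. By \eqref{essdef}, letting $\omega\downarrow K_\bU-1/b$ proves the upper bound in \eqref{twosided}.

In particular, $e^{(\cA-\omega)t}$ is quasi-compact for every $\omega>K_\bU-1/b$. Part (ii) is then the structure theorem for quasi-compact semigroups \cite[Theorem V.3.7]{EN}.

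\subsection{The Lower Bound}

\textbf{Step 1.} Fix $t>0$. For $\by_0\in D(\cA)$ and $f\in D(T)$, put
\[
[p,\bu,w,v](\tau)=e^{\cA\tau}\by_0,\qquad \varrho(\tau)=e^{-(t-\tau)/b_0}\,\Theta(t-\tau)^*f\qquad(0\le\tau\le t).
\]
Then $p_\tau=(c-T)p-\dv\bu$ and $\varrho_\tau=(b_0^{-1}-c-T)\varrho$. Since $T$ is skew-adjoint,
\begin{equation}\label{dual}
(p(t),f)-(p(0),\varrho(0))=\frac1{b_0}\int_0^t(p-b_0\dv\bu,\varrho)\,d\tau .
\end{equation}

\textbf{Step 2.} Let $\Gamma\varrho$ be the gradient of the Newtonian potential of the zero extension of $\varrho$, so that $\dv\Gamma\varrho=\varrho$ and $\curl\Gamma\varrho=0$ in $\cO$. By the Calder\'on--Zygmund inequality, $\Gamma:L^2(\cO)\to\bH^1(\cO)$ and $\Gamma^*:\bL^3(\cO)\to W^{1,3}(\cO)$ are bounded.

Let $\chi\in C_c^\infty(\cO)$ with $0\le\chi\le1$, and test \eqref{weak} with $(\bphi,0)$, where $\bphi=\chi\Gamma\varrho$. Since $\bphi$ has compact support,
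\[
(\sigma(\bu),\epsilon(\bphi))=\nu(\curl\bu,\curl\bphi)+b_0(\dv\bu,\dv\bphi).
\]
Here $\curl\bphi=\nabla\chi\times\Gamma\varrho$ and $\dv\bphi=\chi\varrho+\nabla\chi\cdot\Gamma\varrho$. Also
\[
|(\bu,\bphi_\tau)|=\big|\big((b_0^{-1}-c+T)\Gamma^*(\chi\bu),\varrho\big)\big|\le C\|\bu\|_{\bL^3}\|\varrho\|.
\]
Integrating the derivative of $(\bu,\bphi)$ in time, we obtain
\begin{equation}\label{flux}
\begin{split}
\Big|\int_0^t(p-b_0\dv\bu,\chi\varrho)\,d\tau\Big|\le{}&\Big|(\bu,\chi\Gamma\varrho)\big|_0^t\Big|\\
&+C_\chi\int_0^t\Big[(\|p\|+\|\bu\|_{\bH^1})\|\Gamma\varrho\|_{\bL^3}+\|\bu\|_{\bL^3}\|\varrho\|\Big]d\tau .
\end{split}
\end{equation}
By \eqref{smoothing} and density, \eqref{dual} and \eqref{flux} hold for all $\by_0\in\cH$ and $f\in L^2(\cO)$.

\textbf{Step 3.} Fix a real $f$ with $\|f\|=1$, and let $f_n=f\operatorname{sign}(\sin nx_1)$. Then $f_n\rightharpoonup0$. Let $\varrho_n$ correspond to $f_n$ as in Step 1. By Lemma \ref{transport}, the modulus $\varrho^\sharp=|\varrho_n|$ does not depend on $n$, and $\|\varrho^\sharp(0)\|=e^{-t/b_0}\|\Theta(t)^*f\|$.

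Take the initial data $\by_n=[\varrho_n(0),\mathbf 0,0,0]$, which tend weakly to zero. At each time, $\varrho_n$ and $\bu_n$ tend weakly to zero in $L^2$, and they are uniformly bounded there. Hence $\Gamma\varrho_n\to0$ in $\bL^3$, both at each time and in $L^2(0,t;\bL^3)$. Likewise $\bu_n\to0$ in $L^2(0,t;\bH^{-1})$. The bound \eqref{smoothing} and the inequality $\|\bu\|_{\bL^3}\le\delta\|\bu\|_{\bH^1}+C_\delta\|\bu\|_{\bH^{-1}}$ then give $\bu_n\to0$ in $L^2(0,t;\bL^3)$.

So the right side of \eqref{flux} tends to zero, and \eqref{dual} gives
\[
\limsup_{n\to\infty}\big|(p_n(t),f_n)-\|\varrho^\sharp(0)\|^2\big|\le C\|(1-\chi)\varrho^\sharp\|_{L^2(0,t;L^2(\cO))},
\]
with $C$ independent of $\chi$. Letting $\chi\uparrow1$, we find that $(p_n(t),f_n)\to\|\varrho^\sharp(0)\|^2$. Since $\|f_n\|=1$ and $\|\by_n\|_\cH=\|\varrho^\sharp(0)\|>0$, it follows that
\[
\|e^{\cA t}\|_{\ess}\ge e^{-t/b_0}\|\Theta(t)^*f\| .
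\]
The operator $\Theta(t)^*$ is real, so the supremum over $f$ gives the middle inequality in \eqref{twosided}. The constant function $1$ is fixed by $\Theta(t)$ if $\kappa=0$, and by $\Theta(t)^*$ if $\kappa=1$. Thus $\|\Theta(t)\|\ge1$, and (i) is proved.

\textbf{Step 4.} For a unit vector $p\in D(T)$, the derivative of $\log\|\Theta(t)p\|$ at $t=0$ is $(cp,p)$. Taking the supremum over $p$ gives $\liminf_{t\downarrow0}t^{-1}\log\|\Theta(t)\|\ge K_\bU$. If $\cO$ is convex, then $b=b_0$, and the limit in (iii) follows from \eqref{twosided}. If also $\dv\bU=0$, then $K_\bU=0$ and the two ends of \eqref{twosided} agree. \qed

\section{The Proof of Theorem \ref{T3}}

In this section $\|\bU\|_{\bH^1}\le R$ and $[\bU]\le1$. Constants depend only on $R,\cO,\Omega,\nu,\lambda,\eta$.

\subsection{The Mass Balance}

Let $\by\in D(\cA)$. By \eqref{noflux} and (D.ii),
\begin{equation}\label{ellU}
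\ell(\cA\by)=\ell_\bU(\by):=(1-\kappa)\int_\cO p\dv\bU-\int_\Omega\bU\cdot\nabla w,\qquad |\ell_\bU(\by)|\le C[\bU]\|\by\|_\cH .
\end{equation}
Note that $\ell(J\by)=\ell(\by)$ and $\by_*\in\cV$. Decompose orthogonally
\[
J\by=\alpha\by_*+\bY^\perp,\qquad J\cA\by=\dot\alpha\by_*+\dot\bY^\perp,
\]
where $\alpha=\ell(\by)/\ell_*$ and $\dot\alpha=\ell_\bU(\by)/\ell_*$. Then
\begin{equation}\label{alpha}
|\dot\alpha|\le C[\bU]\big(|\alpha|+\|\bY^\perp\|_\cH\big).
\end{equation}
For $(\bphi,\zeta)\in\mathbb W$ we have $(1,\dv\bphi)=(1,\zeta)_\Omega=(\Delta\varphi,\Delta\zeta)_\Omega$. Also $T1=\frac12\dv\bU$. Hence $\bY^\perp$ and $\dot\bY^\perp$ solve the reduced system with data
\[
g_1^\perp=g_1-\dot\alpha-\tfrac12\alpha\dv\bU,\qquad F,\qquad g_2^\perp=-\dot\alpha\varphi,
\]
where $g_1$ and $F$ are those of Lemma \ref{reduce}. By \eqref{data} and \eqref{alpha},
\begin{equation}\label{Dsize}
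\mathcal N:=\|g_1^\perp\|+\|F\|_{(\bH^1)'}+|g_2^\perp|_2\le C[\bU]\big(|\alpha|+\|\bY^\perp\|_\cV\big).
\end{equation}

\subsection{A Lyapunov Function on the Hyperplane}

In this subsection $[p,\bz,w,v]$ denotes $\bY^\perp$, and all forms are evaluated at $\bY^\perp$. Put $\mathcal R=(\|\bz\|_{\bH^1}+\mathcal N)\|\bY^\perp\|_\cV$. Since $\ell(\bY^\perp)=0$, we have $\int_\cO\dv N_0w=\int_\Omega w=-|\cO|p_\cO$. Therefore
\[
(p,\dv N_0w)=(p-p_\cO,\dv N_0w)-|\cO|\,|p_\cO|^2 .
\]
The identities \eqref{I1}, \eqref{I2} and \eqref{I3}, with \eqref{N} and Young's inequality, now give
\begin{align*}
\dot e&\le-a(\bz,\bz)+C\mathcal N\|\bY^\perp\|_\cV,\\
\dot q_s&\le-\tfrac12|w|_{2+s}^2+C_1\|p\|^2+C\mathcal R,\\
\dot q_0&\le-|\cO|\,|p_\cO|^2+C_2\|p-p_\cO\|^2+C\mathcal R,\\
\dot q_B&\le-\|p-p_\cO\|^2+C\mathcal R .
\end{align*}
So the combination $m=q_s+(C_1+1)\big(q_0+(C_2+1)q_B\big)$ satisfies
\[
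\dot m\le-\tfrac12\big(\|p\|^2+|w|_{2+s}^2\big)+C\mathcal R .
\]
Choose $\theta>0$, independently of $\bU$, so small that $Q=e+\theta m$ is equivalent to $\|\bY^\perp\|_\cH^2$ and the term $C\theta\|\bz\|_{\bH^1}\|\bY^\perp\|_\cV$ is absorbed by Young's inequality. Then, for some $c_4>0$,
\[
\dot Q\le-c_4\|\bY^\perp\|_\cV^2+C\mathcal N\|\bY^\perp\|_\cV .
\]
By \eqref{Dsize}, there is $\gamma>0$ such that, whenever $[\bU]$ is small enough,
\begin{equation}\label{Q}
\dot Q\le-2\gamma Q+C[\bU]^2|\alpha|^2 .
\end{equation}

\subsection{The Leading Eigenvalue}

Apply \eqref{alpha} and \eqref{Q} along solutions with data in $D(\cA)$. Gronwall's lemma first gives $Q+|\alpha|^2\le Ce^{Ct}\|\by_0\|^2_\cH$. Inserting this bound into the same two inequalities, we obtain
\[
\|Je^{\cA t}J^{-1}-P_*\|_{\mathcal L(\cH)}\le C_3e^{-\gamma t}+Ce^{Ct}[\bU],
\]
where $P_*$ is the orthogonal projection onto the span of $\by_*$. Choose $t_0$ so that $C_3e^{-\gamma t_0}\le\frac1{16}$ and $e^{-\gamma t_0/2}\le\frac78$. Then choose $\varepsilon_0$ so that $L=Je^{\cA t_0}J^{-1}$ satisfies $\|L-P_*\|\le\frac18$.

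By the Neumann series, every operator on the segment from $P_*$ to $L$ has its spectrum within distance $\frac18$ of $\{0,1\}$. Its resolvent has norm at most $8$ on the circles $|\xi|=\frac14$ and $|\xi-1|=\frac14$. By continuity along the segment, the Riesz projection $\widetilde\Pi$ of $L$ for the second circle has rank one. The Cauchy integral over the first circle gives $\|L^n(I-\widetilde\Pi)\|\le2\cdot4^{-n}$ for $n\ge0$.

The projection $\Pi=J^{-1}\widetilde\Pi J$ commutes with $e^{\cA t}$ and with complex conjugation. Hence its range is spanned by a real eigenvector $\by_\bU$ of $\cA$, with a real eigenvalue $\mu$, and $e^{\mu t_0}\ge\frac78$. The bound on $L^n(I-\widetilde\Pi)$ gives \eqref{split} with $\delta=t_0^{-1}\log4$. Also $\mu>-\delta$ and $\mu\ge-\gamma/2$.

For $\by=\by_\bU$ we have $\dot Q=2\mu Q$, so \eqref{Q} gives $\gamma Q\le C[\bU]^2|\alpha|^2$. In particular $\alpha\ne0$, and we normalize $\alpha=1$. Then $\ell(\by_\bU)=\ell_*$ and $\|\by_\bU-\by_*\|_\cH\le C[\bU]$. Finally, by \eqref{ellU} and $\int_\cO\dv\bU=0$,
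\[
\mu\,\ell_*=\ell_\bU(\by_\bU)=\ell_\bU(\by_*)+O([\bU]^2)=-\int_\Omega\bU\cdot\nabla\varphi+O([\bU]^2).
\]
This is \eqref{mu}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Here $\ell_\bU=0$, so $\mu=0$ and $\ell$ is constant along solutions. Letting $t\to\infty$ in \eqref{split} gives $\ell(\Pi\by)=\ell(\by)$. Since $\ell(\by_\bU)\ne0$, it follows that $\ker\Pi=\ker\ell$.

(b) Here $\by_*\in D(\cA)$ and $\cA\by_*=0$. By \eqref{split}, $\mu=0$ and $\by_*$ spans the range of $\Pi$.

(c) Since $\varphi$ is a nonzero element of $H^2_0(\Omega)$, we have $\partial_{x_1}\varphi\not\equiv0$. Choose a real $\psi\in C_c^\infty(\Omega)$ with $\int_\Omega\psi\,\partial_{x_1}\varphi<0$. Choose a real $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, whose support is so small that $\Psi=x_3\chi(x_3)\psi(x_1,x_2)$ vanishes near $\overline S$. The field $\bU=[\partial_{x_3}\Psi,0,-\partial_{x_1}\Psi]$ is smooth and solenoidal, vanishes on $S$, and equals $[\psi,0,0]$ on $\Omega$. By \eqref{mu},
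\[
\mu(\tau\bU)=-\frac\tau{\ell_*}\int_\Omega\psi\,\partial_{x_1}\varphi+O(\tau^2),
\]
which has the sign of $\tau$ for small $\tau\ne0$. Both conclusions now follow from \eqref{split}.
\end{proof}

\end{document}
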